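\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\LL{\mathbb L}
\def\OO{\mathcal O}\def\MM{\mathcal M}\def\PP{\mathcal P}
\def\vv{\mathbf v}\def\bb{\mathfrak b}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IC}{IC}\DeclareMathOperator{\Stab}{Stab}

\begin{document}
\title[Hodge numbers of moduli spaces on bielliptic surfaces]{Hodge numbers of moduli spaces on bielliptic surfaces: from Hilbert schemes to Prym varieties}
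\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all Hodge numbers of a series of moduli spaces of stable sheaves on bielliptic surfaces that cannot be reduced to rank one. The series occurs in every odd dimension at least three. It consists of the moduli spaces with primitive Mukai vector $(r,aA_0+bB_0,s)$, where $r$ is even and $a$ is odd, on a general surface of Type 2. Their Hodge numbers are those of the canonical double cover of the rank one moduli space. The proof passes through a family of relative Prym varieties on abelian surfaces. This family has one degeneration to a symmetric power and another to a contraction of the moduli space, up to elliptic factors and \'etale covers. We determine the nearby cycles of both.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hilbert schemes of points account for much of what is known about the topology of moduli spaces of sheaves in Kodaira dimension zero. On a K3 or abelian surface, a moduli space with primitive Mukai vector of positive square and generic polarization deforms to one of rank one \cite{Yos01}. Its Hodge numbers are therefore given by the formula of G\"ottsche and Soergel \cite{GS93}. On Enriques surfaces, Yoshioka obtained the Hodge numbers in odd rank by Fourier--Mukai transforms \cite{Yos03}. Sacc\`a found that rank zero behaves differently and produces Calabi--Yau manifolds \cite{Sac19}.

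For a bielliptic surface $S$, Nuer \cite{Nue25} determined when the moduli spaces are nonempty and asked for their Betti numbers. His results answer this whenever an autoequivalence takes the Mukai vector to one of rank one. Piskunov \cite{Pis26} has since computed $b_1$ and $b_2$ of a distinguished component under a positivity hypothesis. For vectors outside the rank one orbits, neither standard method applies. Deforming $S$ does not change its algebraic Mukai lattice, and the moduli space need not be birational to one of rank one.

In this paper we determine all Hodge numbers for an infinite series of such orbits. The method is to deform the abelian canonical cover of $S$ in a direction in which it no longer covers a bielliptic surface.

\subsection*{Summary of Results and Techniques}
Let $S=(A\times B)/G$ be of Type 2, so that $G=(\Z/2\Z)^2$ and $K_S$ has order two. Let $A_0,B_0$ be the standard basis of $\Num(S)$, recalled in Section \ref{sec:surface}. For $j\geq1$, put $z_j=(xy)^{j-1}q^j$ and
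\begin{align*}
\Theta_j^+&=\frac{(1-xz_j)(1-yz_j)(1-x^2yz_j)(1-xy^2z_j)}{(1-z_j)(1-xyz_j)^2(1-x^2y^2z_j)},\\
\Theta_j^-&=\frac{(1-xz_j)(1-yz_j)(1-x^2yz_j)(1-xy^2z_j)}{(1-x^2z_j)(1-xyz_j)^2(1-y^2z_j)}.
\end{align*}
We write $\Theta^\pm_{\rm odd}$ and $\Theta^\pm_{\rm ev}$ for the products of the $\Theta^\pm_j$ over odd and even $j$, and we set $e_0=(1-x)(1-y)$. Our main result computes the Hodge polynomial $e=\sum(-1)^{i+j}h^{i,j}x^iy^j$.

\begin{Thm}\label{main}
Let $S$ be of Type 2, with $A$ and $B$ not isogenous. Let $\vv=(r,aA_0+bB_0,s)$ be primitive with $\vv^2=2n>0$, $r$ even and $a$ odd. For generic $\sigma\in\Stab^\dagger(S)$, the moduli space $M_{\sigma,S}(\vv)$ is smooth and projective of dimension $2n+1$, and
\[
e(M_{\sigma,S}(\vv))=2e_0\,[q^n]\Big(\big(\Theta^+_{\rm odd}+\Theta^-_{\rm odd}\big)\,\Theta^+_{\rm ev}\Big).
\]
Equivalently, it has the Hodge numbers of the canonical double cover of $\Pic^\tau(S)\times S^{[n]}$.
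\end{Thm}

Here $\Pic^\tau(S)$ is the group of numerically trivial line bundles, which has two components. The theorem includes the Gieseker moduli spaces for generic polarizations. The formula gives $h^{2n+1,0}=2$, whereas this number vanishes in rank one. So these spaces are not birational to the rank one moduli space. Their Poincar\'e polynomial is $2(1+u)^4R_n(u)$, and the first $R_n$ have the following coefficients.
\[
\begin{array}{|c|l|}\hline
n&R_n\\\hline
1&1,2,1\\
2&1,0,5,8,5,0,1\\
3&1,0,3,6,16,28,16,6,3,0,1\\\hline
\end{array}
\]
In half of the dimensions this completes the answer to Nuer's question for primitive vectors on these surfaces.

\begin{Cor}\label{cor}
Let $S$ be as above, let $\vv$ be any primitive vector with $\vv^2=2n>0$ and $n$ odd, and let $\sigma$ be generic. Then $M_{\sigma,S}(\vv)$ has the Hodge numbers of $\Pic^\tau(S)\times S^{[n]}$ if the rank is odd, and those of its canonical double cover if the rank is even.
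\end{Cor}

The proof uses an auxiliary variety. Let $(X,\ell)$ be an abelian surface with a polarization of type $(1,2n)$, let $K(\ell)$ be the kernel of the isogeny $X\to\hat X$ defined by $\ell$, and let $t\in K(\ell)$ have order two. Consider the moduli space of semistable sheaves with Mukai vector $(0,\ell,0)$, and let $P$ be the fixed locus of
\[
\iota\colon F\longmapsto t^*\mathcal Ext^1(F,\OO_X).
\]
The fiber of $P$ over a smooth $t$-invariant curve $C$ is a union of translates of the Prym variety of $C\to C/t$.

\begin{Thm}\label{prym}
Suppose that $\ell$ is not a sum of two nonzero effective classes. Then $P$ is smooth and projective of dimension $2n+1$, and
\[
e(P)=4e_0\,[q^n]\big(\Theta^+_{\rm odd}\,\Theta^-_{\rm ev}\big).
\]
\end{Thm}

In Part \ref{part1} we study two degenerations of $P$. In the first, $X$ becomes a product, and $P$ degenerates to four copies of the product of an elliptic curve with a symmetric power of a bielliptic surface. In the second, $X$ becomes the canonical cover of $S$. We construct simultaneous resolutions of both degenerations locally. The resolutions depend on a choice, and the way this choice varies contributes a sign to the nearby cycles. That sign is the source of the factor $\Theta^-_{\rm ev}$. In Part \ref{part2} we compare $\iota$ with the deck transformation of $X\to S$ and solve for the cohomology of the moduli space.

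Several of these ideas have earlier sources. Smoothing a divisorial contraction together with an antisymplectic involution, in order to follow the fixed locus, is the method of Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS22}. Relative Prym varieties were constructed as fixed loci on moduli spaces of K3 surfaces in \cite{MT07,ASF15}, where they are symplectic rather than Lagrangian. Our use of semismall maps follows \cite{GS93,Bar00}. \'Etale covers of Hilbert schemes of bielliptic surfaces were studied by Oguiso and Schr\"oer \cite{OS11}.

\subsection*{Open Questions and Further Directions}
Our results fall short of a complete answer to Nuer's question. They do not cover the vectors with $r$ and $a$ both even, the singular moduli spaces that can occur when $A$ and $B$ are isogenous, or the other six types of surface. The method needs the deck transformation to be an antisymplectic involution, so a different idea seems necessary when $K_S$ has order $3$, $4$ or $6$. We do not know whether the equality of Hodge numbers in Theorem \ref{main} has an analogue in those cases.

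\subsection*{Notation}
We work over $\mathbb C$, with rational cohomology. The coefficient of $q^n$ is denoted by $[q^n]$. We use $e$ for the Hodge polynomial of any bigraded vector space, and $\langle k\rangle$ raises bidegrees by $(k,k)$. Symmetric powers obey the sign rule. Hats denote dual abelian varieties, and a point of an abelian variety also denotes the corresponding translation. Results of \cite{Nue25} are numbered as in its first arXiv version.

\section{Bielliptic surfaces of Type 2}\label{sec:surface}

\subsection{The canonical cover}
We take the following facts from \cite[\S2]{Nue25}. We have $\Num(S)=\Z A_0\oplus\Z B_0$, with $A_0^2=B_0^2=0$ and $A_0.B_0=1$. The torsion subgroup of $H^2(S,\Z)$ has order two, and $\vv^2=2(ab-rs)$.

The canonical cover $\pi\colon X\to S$ is an abelian surface containing $A$ and $B$ as subgroups. They meet in $\{0,w\}$, where $w$ has order two. Numerically $\pi^*A_0=A$ and $\pi^*B_0=B$. Let
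\[
p\colon X\to E:=X/B
\]
be the quotient. The deck transformation $g$ has linear part $1$ on $A$ and $-1$ on $B$, and it acts on $E$ by a nonzero translation. The curve $E/g$ is the Albanese variety of $S$. Thus $K_S\in\Pic^0(S)$ and $\pi^*\Pic^0(S)=p^*\hat E$.

We assume from now on that $A$ and $B$ are not isogenous. Then
\[
\NS(X)=\Z A\oplus\Z B.
\]
Indeed, the rank is two, and any class has half-integral coefficients because $A.B=2$. The classes of elliptic curves are primitive, and $(A+B)/2$ has odd square. In particular, $g$ acts trivially on $\NS(X)$.

\subsection{Reduction to rank zero}
We use the following results of Nuer.

\begin{Thm}[{\cite[Theorem 1.2, Lemma 10.1, proof of Proposition 10.5]{Nue25}}]\label{nuer}
For primitive $\vv$ and generic $\sigma\in\Stab^\dagger(S)$, the moduli space $M_{\sigma,S}(\vv)$ is projective. Its virtual Hodge polynomial does not depend on $\sigma$. This polynomial is unchanged by $\vv\mapsto-\vv$, by tensoring with line bundles, and by the two relative Fourier--Mukai transforms
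\[
(r,a,b,s)\mapsto(r+2a,\,a,\,b+2s,\,s),\qquad (r,a,b,s)\mapsto(r+2b,\,a+2s,\,b,\,s).
\]
\end{Thm}

\begin{Lem}\label{reduce}
Let $\vv$ be primitive with $\vv^2=2n>0$ and $\gcd(r,a)$ odd, and let $\sigma$ be generic. Then $M_{\sigma,S}(\vv)$ is smooth of dimension $2n+1$, and $-\otimes K_S$ acts freely on it. The operations of Theorem \ref{nuer} take $\vv$ to $(1,0,-n)$ if $r$ is odd, and to
\[
\vv_n:=(0,A_0+nB_0,0)
\]
if $r$ is even.
\end{Lem}

\begin{proof}
If $F\cong F\otimes K_S$, then $F=\pi_*F'$ for some $F'$ \cite[Lemma 7.1]{Nue25}. Hence
\[
(r,aA+bB,2s)=\vv(F')+g^*\vv(F')=2\vv(F'),
\]
contrary to the parity assumption. So $\Ext^2(F,F)=\Hom(F,F\otimes K_S)^\vee$ vanishes for every stable $F$ of class $\vv$. This proves the first assertion.

Next we choose $k$ with $\gcd(r+2kb,a+2ks)=1$. A prime dividing both numbers is odd and divides $n$. Since $\vv$ is primitive, each such prime excludes at most one residue of $k$, so $k$ exists. We may therefore assume $\gcd(r,a)=1$.

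Tensoring with $A_0$ adds $r$ to $a$, and the first transform adds $2a$ to $r$. While both are nonzero, we alternately arrange $|a|\leq|r|/2$ and $|r|\leq|a|$. The parity of $r$ is preserved. Up to sign, we end at $(r,a)=(1,0)$ if $r$ is odd and at $(0,1)$ if $r$ is even. Tensoring with a multiple of $B_0$ then makes $b$, respectively $s$, zero.
\end{proof}

\part{Degenerating relative Prym varieties}\label{part1}

\section{Review: one-dimensional sheaves on abelian surfaces}

\subsection{The involutions}
Let $X$ be any abelian surface and $\ell$ an effective class. A pure one-dimensional sheaf with $\chi=0$ is semistable if all its subsheaves have $\chi\leq0$. These sheaves form an abelian category of finite length, and ``subobject'' will refer to this category. Let $M(\ell)$ be the projective moduli space of those with first Chern class $\ell$.

The duality $F^D=\mathcal Ext^1(F,\OO_X)=F^\vee[1]$ is a contravariant involution of this category, and it is compatible with families. The same holds for $\iota F=t^*F^D$, where $t\in X[2]$.

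The moduli space of simple sheaves is smooth and symplectic of dimension $\ell^2+2$ \cite{Muk84}. In a family of polarized abelian surfaces $(X,\ell)$ it is smooth over the base, because determinants deform and the trace-free part of $\Ext^2(F,F)$ vanishes. The symplectic form is the trace of the Yoneda product, paired with a two-form on $X$. Derived duals and translations preserve it, while the shift $[1]$ changes the sign of the trace. Thus $\iota$ is antisymplectic. So is $g^*$, when $X$ is the canonical cover of $S$. Among simple sheaves, the fixed loci of these involutions are therefore smooth of pure dimension $\ell^2/2+1$.

The group $\hat X[2]$ acts on $M(\ell)$ by tensor product. It commutes with $\iota$ and preserves determinants. A point $\eta\in X[2]=\Hom(\pi_1(\hat X),\pm1)$ defines a rank one local system on each component of $\Pic(X)$. We denote its pullback by the determinant by $\LL_\eta$. These local systems are multiplicative under direct sum, and they are $\hat X[2]$-equivariant.

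\subsection{Two special surfaces}
We will work with the following two cases. In both, $A.B=d$ and $p\colon X\to E=X/B$ is the quotient.
\begin{itemize}
\item[(I)] $X=A\times B$ is any product of elliptic curves, and $d=1$.
\item[(II)] $X$ is the canonical cover of Section \ref{sec:surface}, and $d=2$.
\end{itemize}
For $n\geq0$ put
\[
\ell_n=A+\tfrac{2n}{d}B,\qquad\text{so that}\qquad \ell_n^2=4n,\quad \ell_n-2mB=\ell_{n-dm}.
\]
For $n\geq1$ this is a polarization of type $(1,2n)$.

A curve of class $\ell_n$ has exactly one component that is not a fiber of $p$, and that component is reduced. In case (II) this follows from the description of $\NS(X)$, since effective classes have nonnegative coefficients. The stable sheaves with $\chi=0$ supported on fibers are the degree zero line bundles on single fibers. They are parametrized by $Y=E\times\hat B$. Every polystable sheaf of class $\ell_n$ thus has the form
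\begin{equation}\label{poly}
F=F_0\oplus\bigoplus_iN_i^{\oplus m_i},
\end{equation}
where $F_0$ is stable and the $N_i\in Y$ are distinct. Its automorphism group modulo scalars is $H=\prod_i\mathrm{GL}(m_i)$. Let $\delta_i$ be the determinant character of the $i$-th factor.

Choose signs $\theta(N_i)=\pm1$, and extend $\theta$ additively so that $\theta(F)=0$. A sheaf $S$-equivalent to $F$ is \emph{$\theta$-semistable} if $\theta\geq0$ on all its subobjects. By the Hilbert--Mumford criterion, this is semistability for the character $\prod\delta_i^{\theta(N_i)}$, as in \cite{Kin94}.

Let $Q(d,m)$ be the reduced punctual Quot scheme of length $m$ quotients of $\OO^{\oplus d}$ on a smooth surface. It is projective and irreducible of dimension $dm-1$ \cite{EL99,Bar00}.

\begin{Prop}\label{local}
The $\theta$-semistable sheaves $S$-equivalent to $F$ are $\theta$-stable, and hence simple. Their reduced moduli space is $\prod_iQ(d,m_i)$. The character $\delta_i^{\theta(N_i)}$ induces the pullback of an ample line bundle from the $i$-th factor.
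\end{Prop}

\begin{proof}
\'Etale locally at $F$, the map from the moduli stack to $M(\ell_n)$ is the semisimplification map for the preprojective algebra of the Ext-quiver of $F$ \cite[\S5]{Dav24}. For $i\neq j$ we have
\[
\dim\Ext^1(N_i,N_i)=2,\qquad\Ext^1(N_i,N_j)=0,\qquad\dim\Ext^1(F_0,N_i)=d.
\]
The local model is therefore the product of $\Ext^1(F_0,F_0)$ with the spaces of ADHM data of rank $d$ and charges $m_i$. For either sign of the character, semistable ADHM data are stable. Their moduli space is that of framed torsion-free sheaves on the plane, and its fiber over the origin is the punctual Quot scheme \cite{Nak99,Bar00}. The two signs are exchanged by transposition.
\end{proof}

\section{The cohomology of the fixed loci}

\subsection{The strata}
Let $\jmath$ be either $\iota$, for a point $t\in X[2]\setminus B$, or $g^*$ in case (II). It acts on $Y$ by $(y,\xi)\mapsto(y+\bar t,-\xi)$, where $\bar t\in E$ has order two. The quotient $J=Y/\jmath$ is a bielliptic surface. Let $\varepsilon$ be the sign local system of $Y\to J$. Then
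\[
H^*(J)=H^*(E)\otimes H^{\rm even}(\hat B),\qquad H^*(J,\varepsilon)=H^*(E)\otimes H^1(\hat B).
\]
Consequently
\begin{equation}\label{theta}
\sum_{k\geq0}e\big(\Sym^k(H^*(J,\varepsilon^{c})\langle j-1\rangle)\big)\,q^{jk}=
\begin{cases}\Theta_j^+&c\text{ even},\\ \Theta_j^-&c\text{ odd}.\end{cases}
\end{equation}

Let $U_k^\jmath\subset M(\ell_k)$ be the locus of stable sheaves fixed by $\jmath$. It is empty or smooth of pure dimension $2k+1$. Bars will denote closures in the moduli space. Since $\jmath$ acts freely on $Y$, a fixed point of $M(\ell_n)$ has the form
\begin{equation}\label{fixedpt}
F=F_0\oplus\bigoplus_{i=1}^l(N_i\oplus\jmath N_i)^{\oplus m_i},\qquad F_0\in U^\jmath_{n-dm},\quad m=\sum m_i,
\end{equation}
where the $N_i$ have distinct images in $J$. Let $\lambda$ be the partition of $m=|\lambda|$ with parts $m_i$, and let $\lambda_j$ be the number of parts equal to $j$. Write $\Sigma_\lambda$ for the corresponding stratum, and put $Q_F=\prod_{i=1}^lQ(d,m_i)$. Then
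\begin{equation}\label{dim}
\dim\Sigma_\lambda=2(n-dm)+1+2l=2n+1-2\dim Q_F.
\end{equation}

At the point \eqref{fixedpt} we make the following choice of signs:
\[
\theta(N_i)=\theta(g^*N_i)=-1\quad\text{if }\jmath=g^*,\qquad\qquad
\theta(N_i)=1,\ \ \theta(\iota N_i)=-1\quad\text{if }\jmath=\iota.
\]
For $\iota$, this depends on which member of each pair is called $N_i$. Let $\bar\delta_i$ be the character attached to $\jmath N_i$.

\begin{Lem}\label{swap}
The involution $\jmath$ acts on the space $Q_F\times Q_F$ of $\theta$-semistable sheaves $S$-equivalent to $F$. The first projection identifies its fixed locus with $Q_F$.
\end{Lem}

\begin{proof}
The functor $g^*$ preserves subobjects and $\theta$. The functor $\iota$ exchanges subobjects with quotients and changes the sign of $\theta$. Both therefore preserve $\theta$-semistability.

A line bundle on the stack of sheaves $S$-equivalent to $F$ is determined by its character at the closed point, by reductivity and Nakayama's lemma. Now $g^*$ exchanges $\delta_i$ with $\bar\delta_i$, and $\iota$ exchanges $\delta_i$ with $\bar\delta_i^{-1}$. By Proposition \ref{local}, $\jmath$ exchanges the pullback of an ample bundle from the first factor with the pullback of one from the second. It thus exchanges the curves contracted by the two projections. Hence it has the form $(u,v)\mapsto(\phi^{-1}(v),\phi(u))$ for an isomorphism $\phi$, and its fixed locus is the graph of $\phi$.
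\end{proof}

\begin{Lem}\label{decomp}
Let $\mathcal K$ be a pure Hodge module on $M(\ell_n)^\jmath$ whose stalk at every point $F$ is $H^*(Q_F)[2n+1]$. Then
\[
\mathcal K=\bigoplus_\lambda\IC(\overline\Sigma_\lambda,\mathcal L_\lambda),
\]
where $\mathcal L_\lambda$ is the rank one local system with stalks $H^{2\dim Q_F}(Q_F)$ on a dense open subset of $\Sigma_\lambda$.
\end{Lem}

\begin{proof}
Decompose $\mathcal K$ by strict supports \cite{Sai88}. The local system attached to an irreducible closed subset $Z$ is the generic restriction of $\mathcal H^{-\dim Z}(\mathcal K)$ to $Z$. Its stalks are $H^{2n+1-\dim Z}(Q_F)$. Suppose that the generic point of $Z$ lies in $\Sigma_\lambda$. By \eqref{dim}, this group vanishes unless $Z$ is a component of $\overline\Sigma_\lambda$. In that case it is the top cohomology of the irreducible variety $Q_F$.
\end{proof}

We will compute the intersection cohomology of these summands through the direct sum map
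\begin{equation}\label{sum}
\overline{U^\jmath_{n-d|\lambda|}}\times\prod_j\Sym^{\lambda_j}J\longrightarrow\overline\Sigma_\lambda,
\end{equation}
which is finite and birational. Note that the symmetric powers of $J$ are rational homology manifolds.

\subsection{The deck transformation}
In case (II), let $M_+(\ell_n)$ be the moduli space of semistable sheaves $F$ with $\Hom(N,F)=0$ for all $N\in Y$. Fix an ample class $\omega$. Every subobject has class $mB$ or $\ell_n-mB$. So these are exactly the sheaves that are semistable for the twisted slope
\[
\frac{\chi-\alpha\,B.c_1}{\omega.c_1},\qquad0<\alpha\ll1,
\]
and they are all stable for it. For $n\geq1$, the variety $M_+(\ell_n)$ is smooth, projective and irreducible \cite{Yos01,MYY14}.

The fibers of $M_+(\ell_n)\to M(\ell_n)$ are those of Proposition \ref{local} with all signs negative. In particular the map is surjective, and $M(\ell_n)$ is irreducible. We abbreviate the superscript $g^*$ to $g$.

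\begin{Prop}\label{deck}
The direct image of $\Q[2n+1]$ under $M_+(\ell_n)^g\to M(\ell_n)^g$ is $\bigoplus_\lambda\IC(\overline\Sigma_\lambda,\mathcal L_\lambda)$, where each $\mathcal L_\lambda$ is constant of Hodge type $(\dim Q_F,\dim Q_F)$.
\end{Prop}

\begin{proof}
The source is smooth and projective of dimension $2n+1$. The fibers are the $Q_F$ by Lemma \ref{swap}, so the map is semismall by \eqref{dim}. The direct image is therefore a pure Hodge module, and Lemma \ref{decomp} applies. The fundamental classes of the fibers trivialize $\mathcal L_\lambda$.
\end{proof}

\subsection{Nearby cycles}
Let $(X,\ell_n)$ be as in (I) or (II), with $n\geq1$, and let $t\in K(\ell_n)\setminus B$ have order two. Consider a deformation of $(X,\ell_n,t)$ over a smooth pointed curve $(\Delta,0)$. Assume that on every other fiber the polarization is not a sum of two nonzero effective classes. After an \'etale base change, the $2$-torsion is constant and the polarization is represented by a line bundle.

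Let $\MM\to\Delta$ be the relative moduli space and $\PP\subset\MM$ the fixed locus of $\iota$. Away from $0$ all supports are integral, so all sheaves are stable and $\PP$ is smooth over $\Delta$. Let $P$ be a nearby fiber. For $\eta\in X[2]$, let $\kappa_\eta$ be the pullback of $\LL_\eta$ to $J$ under $N\mapsto N\oplus\iota N$.

\begin{Prop}\label{nearby}
There is an isomorphism of bigraded representations of $\hat X[2]$,
\[
H^*(P,\LL_\eta)\cong\bigoplus_\lambda\IH^*\big(\overline{U^\iota_{n-d|\lambda|}},\LL_\eta\big)\otimes\bigotimes_j\Sym^{\lambda_j}\Big(H^*(J,\varepsilon^{dj-1}\otimes\kappa_\eta^j)\langle dj-1\rangle\Big),
\]
where the group acts trivially on the symmetric powers. Moreover, $H^0(P)\cong H^0(M(\ell_n)^\iota)$ equivariantly.
\end{Prop}

\begin{proof}
\emph{Step 1: a local simultaneous resolution.}
Fix a point $F$ as in \eqref{fixedpt}, with its choice of $\theta$, and let $\MM^h$ be the Henselization of $\MM$ at $F$. By Luna's slice theorem, the moduli stack over $\MM^h$, rigidified by scalars, is $[W/H]$ with $W$ affine. Let $\widetilde\MM\to\MM^h$ be the quotient of $W$ with respect to the character given by $\theta$. This morphism is projective.

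By Proposition \ref{local}, the points of its closed fiber are stable and have trivial stabilizer. This condition is open and the base is local, so it holds everywhere. Thus $\widetilde\MM$ is an open substack of $[W/H]$ consisting of simple sheaves, and it is smooth over $\Delta$. A stable sheaf has a closed orbit with trivial stabilizer, so it is semistable for every character. Hence $\widetilde\MM\to\MM^h$ is an isomorphism over $\Delta\setminus\{0\}$.

The open substacks $\widetilde\MM$ and $\iota(\widetilde\MM)$ have the same closed fiber by Lemma \ref{swap}. Each is proper over $\MM^h$, so each of its points specializes into that fiber. They therefore coincide. It follows that $\iota$ acts on $\widetilde\MM$, and the fixed locus $\widetilde\PP$ is smooth over $\Delta$ of relative dimension $2n+1$. The construction spreads out to an \'etale neighborhood of $F$, and hence to an analytic one.

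\emph{Step 2: the decomposition.}
Let $\psi\Q$ be the complex of nearby cycles of $\PP\to\Delta$. Nearby cycles commute with proper direct images. So near $F$, the complex $\psi\Q$ is the direct image of $\Q$ from the smooth special fiber of $\widetilde\PP$. Its monodromy is trivial there, and its stalk at $F$ is $H^*(Q_F)$ by Lemma \ref{swap}.

This holds at every $F$. Morphisms of perverse sheaves are determined locally, so the monodromy of $\psi\Q[2n+1]$ is trivial globally. The weight filtration on nearby cycles is the monodromy filtration \cite{Sai88}. Hence $\psi\Q[2n+1]$ is a pure Hodge module, and Lemma \ref{decomp} applies.

The hypercohomology of $\psi\Q\otimes\LL_\eta$ is the limit Hodge structure of $H^*(P,\LL_\eta)$. It is pure, so it has the same Hodge numbers as $H^*(P,\LL_\eta)$, on each isotypic component for $\hat X[2]$. Since every $Q_F$ is nonempty and connected, we also have $\mathcal H^0(\psi\Q)=\Q$. This proves the last assertion.

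\emph{Step 3: the local systems.}
The characters $\delta_i$ and $\bar\delta_i$ define line bundles on $[W/H]$. As in Lemma \ref{swap}, a line bundle on this stack is determined by its character at the closed point. Restricting them to the nearby fibers of $\PP$ gives classes
\[
c_i,\bar c_i\in\mathcal H^2(\psi\Q)_F.
\]
These classes are attached to the summands $N_i$ and $\iota N_i$, and they do not depend on $\theta$. Since $\iota$ takes $\delta_i$ to $\bar\delta_i^{-1}$ and fixes $\PP$, we have
\[
\bar c_i=-c_i.
\]
Under the identification of the stalk with $H^*(Q_F)$, the class $c_i$ is the pullback of an ample class on $Q(d,m_i)$. Therefore
\[
\gamma=\prod_ic_i^{\,dm_i-1}
\]
generates the stalk of $\mathcal L_\lambda$.

Along $\Sigma_\lambda$ the automorphism group is locally constant, and so is the character of a line bundle. Thus $\gamma$ is a flat section once the $N_i$ are chosen continuously. Permuting indices with equal $m_i$ fixes $\gamma$. Replacing $N_i$ by $\iota N_i$ multiplies it by $(-1)^{dm_i-1}$. So the pullback of $\mathcal L_\lambda$ under \eqref{sum} is trivial along the first factor, and on $\Sym^{\lambda_j}J$ it is induced by $\varepsilon^{dj-1}$. It has rank one and weight $2\dim Q_F=2\sum_j\lambda_j(dj-1)$, which determines its Hodge type. The formula now follows from \eqref{sum} and the K\"unneth theorem.

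Finally, $\hat X[2]$ preserves $\gamma$ and acts on $Y$ by translations along $\hat B$. These act trivially on $H^*(Y,\kappa_\eta^j)$, since the coefficients are pulled back from $E$. The group $H^*(J,\varepsilon^{dj-1}\otimes\kappa_\eta^j)$ is a summand of this.
\end{proof}

\begin{Lem}\label{kappa}
The local system $\kappa_\eta$ is trivial if $p(\eta)\in\{0,\bar t\}$. Otherwise it equals $\varepsilon$.
\end{Lem}

\begin{proof}
Let $u\colon E\to E/\bar t$ be the quotient. If $N$ lies over $y\in E$, then $\det(N\oplus\iota N)=p^*\OO_E([y]+[y+\bar t])$. The resulting map $E/\bar t\to\Pic(X)$ is a translate of $\hat p\circ\hat u$, because $\hat u\circ u=2$. By duality, $\kappa_\eta$ is the pullback of the local system on $E/\bar t$ defined by the point $u(p(\eta))\in\ker\hat u$. The nonzero point of $\ker\hat u$ defines the double cover $u$, and $Y\to J$ is the pullback of $u$.
\end{proof}

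\section{The Hodge numbers of the relative Prym variety}

We need the following refinement of Theorem \ref{prym}. The Weil pairing gives a surjection from $\hat X[2]$ to the character group of $K(\ell)[2]\cong(\Z/2\Z)^2$. Let $\mathcal R$ be the regular representation of this quotient.

\begin{Prop}\label{refined}
Let $(X,\ell,t)$ be as in Theorem \ref{prym}, and let $\eta\in X[2]$. Then $H^*(P,\LL_\eta)\cong\mathcal R\otimes V_\eta$, where $\hat X[2]$ acts trivially on $V_\eta$ and
\[
e(V_\eta)=\begin{cases}
e_0\,[q^n](\Theta^+_{\rm odd}\Theta^-_{\rm ev})&\text{if }\eta\in\{0,t\},\\
e_0\,[q^n](\Theta^-_{\rm odd}\Theta^-_{\rm ev})&\text{if }\eta\in K(\ell)\setminus\{0,t\},\\
0&\text{if }\eta\notin K(\ell).
\end{cases}
\]
\end{Prop}

\begin{proof}
Let $T$ be a connected fine moduli space of abelian surfaces of type $(1,2n)$, with enough level structure to make $X[2]$ constant. It is a smooth quasi-projective quotient of Siegel space, and every surface of this type occurs in it. The locus $T^\circ$ where all curves of class $\ell$ are integral is open. It contains the surfaces of Picard rank one, so it is dense and connected. The varieties $P$ form a smooth projective family over $T^\circ$. We may therefore compute along a curve in $T$ that meets $T^\circ$ and passes through a product $(A\times B,\ell_n)$ as in case (I).

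For this product, $K(\ell_n)=A[2n]$. In particular $t\in A\setminus B$.

We claim that $U^\iota_k$ is empty for $k>0$. Let $F$ be stable of class $\ell_k$. Then $\Hom(N,F)=\Ext^2(N,F)=0$ for all $N\in Y$. Up to shift, the relative Fourier--Mukai transform of $F$ is thus a vector bundle of rank $d=1$. A line bundle has isotropic Mukai vector, so $\ell_k^2=0$, as claimed.

The space $M(\ell_0)=\hat A\times B$ parametrizes degree zero line bundles on translates of $A$, and $\iota$ acts on it as $(-1,1)$. Hence
\[
U_0^\iota=\hat A[2]\times B.
\]
The group $\hat X[2]$ acts through translations of $\hat A[2]$, which is the character group of $K(\ell_n)[2]$. The restriction of $\LL_\eta$ to $B$ is trivial if and only if $\eta\in A$. So $H^*(U_0^\iota,\LL_\eta)$ is $\mathcal R\otimes H^*(B)$ if $\eta\in K(\ell_n)$, and zero otherwise.

Now apply Proposition \ref{nearby}, in which only $|\lambda|=n$ contributes. By Lemma \ref{kappa}, the local system on $J$ in the $j$-th factor is $\varepsilon^{j-1}$ if $\eta\in\{0,t\}$. It is $\varepsilon^{2j-1}=\varepsilon$ for the other two points of $A[2]$. The result follows from \eqref{theta}.
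\end{proof}

\part{Return to the bielliptic surface}\label{part2}

\section{Comparing the two involutions}

From now on $X$ is the canonical cover of $S$, and $n\geq1$ is fixed. There are two classes $c\in H^2(S,\Z)$ over $A_0+nB_0$, and both are algebraic since $p_g(S)=0$. Fix one of them, choose $L_S$ with $c_1(L_S)=c$, and put
\[
L=\pi^*L_S,\qquad\bb=L|_B\in\Pic^2(B).
\]
For $k\geq0$, let $M_k^\bb\subset M(\ell_k)$ be the locus where $\det F|_B\cong\bb$. The kernel of $\hat X\to\hat B$ is $p^*\hat E$, so this condition says that $\det F$ differs from $L$ by a pullback from $E$. We add the superscript $\bb$ to other loci to impose the same condition.

Let $f$ be the covering involution of $X\to\mathbb P(p_*L)$. Its orbits on a fiber of $p$ are the divisors of the degree two pencil defined by $L$. The linear parts of $f$ and $g$ agree on $B$ and induce the identity on $E$. They are therefore equal, because $\Hom(E,B)=0$. So $g=t\circ f$ for a point $t\in X\setminus B$.

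The involutions $f$ and $g$ commute, since $g$ preserves $L$ and the fibration. Hence $2t=0$. Both preserve $L$, so $t\in K(\ell_n)$. It follows that $t\in K(\ell_k)$ for all $k\equiv n\pmod2$. We consider only such $k$, and we define $\iota$ using this point $t$. The point $w\in A\cap B$ lies in every $K(\ell_k)$. Thus for $k\geq1$,
\begin{equation}\label{K}
K(\ell_k)[2]=\langle t,w\rangle,\qquad K(\ell_k)\cap B[2]=\{0,w\}.
\end{equation}

Define
\[
\nu\colon M(\ell_k)\to\hat E,\qquad\nu(F)=\det Rp_*F.
\]
This map is invariant under $g^*$ and under translations by $B$. It is also unchanged by adding a summand $N\in Y$, since $Rp_*N$ has class zero in $K$-theory. For $\xi\in\hat E$ we have $\nu(F\otimes p^*\xi)=\nu(F)\otimes\xi^2$. We write $\Gamma=p^*\hat E[2]\subset\hat X[2]$.

\begin{Lem}\label{compare}
On $M_k^\bb$ we have $\iota F=g^*F\otimes p^*\nu(F)^{-1}$.
\end{Lem}

\begin{proof}
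Suppose first that $F$ is a line bundle on a smooth curve $C$. Then $C\to E$ is a double cover with involution $f$, and
\[
F\otimes f^*F=p^*\Nm F,\qquad K_C=p^*(\det p_*\OO_C)^{-1},\qquad\nu(F)=\Nm F\otimes\det p_*\OO_C.
\]
Hence $F^D=F^{-1}\otimes K_C=f^*F\otimes p^*\nu(F)^{-1}$. Applying $t^*$ gives the formula.

It remains to see that such sheaves are dense. The class $\ell_k$ contains smooth curves. This is clear for $k=0$. For $k\geq1$ it holds by \cite[\S10.1]{BL04}, since no elliptic curve has degree one with respect to $\ell_k$. Line bundles on smooth curves thus form a dense $B$-invariant open subset of the irreducible variety $M(\ell_k)$. Translation by $B$ acts on $\Pic^2(B)$ through multiplication by two, up to sign. So the action map
\begin{equation}\label{cover}
B\times M_k^\bb\longrightarrow M(\ell_k)
\end{equation}
is the pullback of an \'etale $B[2]$-cover of $\Pic^2(B)$. Density in $M_k^\bb$ follows.
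\end{proof}

In particular, the two involutions agree where $\nu$ is trivial. Let
\[
Z_k=\{F\in U_k^{g,\bb}:\nu(F)=\OO_E\}=\{F\in U_k^{\iota,\bb}:\nu(F)=\OO_E\}.
\]
The group $\Gamma$ acts on $Z_k$. Put
\[
\zeta_k=e\big(\IH^*(\overline Z_k)^\Gamma\big),\qquad\zeta(q)=\sum_{k\geq0,\ k\equiv n\ (2)}\zeta_kq^k.
\]
We now express both fixed loci in terms of $Z_k$.

\begin{Lem}\label{gside}
We have $e\big(\IH^*(\overline{U_k^{g,\bb}})\big)=e_0\zeta_k$. If $n$ is even, then $\zeta_0=2$.
\end{Lem}

\begin{proof}
Tensoring with $p^*\hat E$ commutes with $g^*$. It identifies $\overline{U_k^{g,\bb}}$ with $(\hat E\times\overline Z_k)/\Gamma$. Translations act trivially on $H^*(\hat E)$, which gives the first assertion.

Let $n$ be even, so that $t\in K(\ell_0)=A$. The curves of class $\ell_0$ are the translates $A+b$, where $b\in B$ is taken modulo $w$. Such a curve meets $B$ in $b$ and $b+w$. The condition defined by $\bb$ therefore fixes $2b$, which leaves two curves. Each is invariant under $f$ and $t$, and $g$ acts on it by a translation. All its degree zero line bundles are thus $g$-invariant. So $U_0^{g,\bb}$ consists of two elliptic curves.
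\end{proof}

\begin{Lem}\label{iotaside}
We have
\[
\sum_{\eta\in B[2]}e\Big(\IH^*\big(\overline{U_k^\iota},\LL_\eta\big)^\Gamma\Big)=2e_0\zeta_k.
\]
\end{Lem}

\begin{proof}
The direct image of $\Q$ under \eqref{cover} is $\bigoplus_{\eta\in B[2]}\LL_\eta$. Translations commute with $\iota$ and with $\Gamma$. So the left side equals $e_0\cdot e\big(\IH^*(\overline{U_k^{\iota,\bb}})^\Gamma\big)$. It suffices to find $\xi\in\hat X[2]$ with
\begin{equation}\label{two}
U_k^{\iota,\bb}=Z_k\sqcup(Z_k\otimes\xi).
\end{equation}

Lemma \ref{compare} gives $\nu(\iota F)=\nu(F)^{-1}$ on $M_k^\bb$, and hence on $M(\ell_k)$ by translation. Thus $\nu$ takes values in $\hat E[2]$ on $M(\ell_k)^\iota$, and it is locally constant there. Let $I_k$ be its set of values. Adding $N\oplus\iota N$ shows that $I_k\subset I_{k+2}$.

The map $\xi\mapsto\nu(F\otimes\xi)\otimes\nu(F)^{-1}$ is a homomorphism $\mu\colon\hat X\to\hat E$. It does not depend on $F$, by rigidity. It does not depend on $k$, as we see by adding summands from $Y$. For a smooth ample curve $C$ as in Lemma \ref{compare}, we have $\mu(\xi)=\Nm(\xi|_C)$. Since $\hat X\to\Pic(C)$ is injective, this gives
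\[
p^*\mu(\xi)=\xi\otimes f^*\xi.
\]
Let $f_0$ be the linear part of $f$. The map $1+f_0$ kills $A[2]+B[2]$, which has index two in $X[2]$. It sends $a+b$ to $w$ whenever $a\in A$ and $b\in B$ satisfy $2a=2b=w$. So it has rank one on $X[2]$. By duality, $\mu(\hat X[2])$ has order two.

For $k\geq1$, Propositions \ref{nearby} and \ref{refined} give $H^0(M(\ell_k)^\iota)\cong\mathcal R$. Hence $\hat X[2]$ acts transitively on the connected components, and $I_k$ is a coset of $\mu(\hat X[2])$.

We check that $\OO_E\in I_n$. The ample bundle $L_S$ has $h^0=n>0$, so choose $\sum m_iC_i\in|L_S|$ with the $C_i$ integral. Take line bundles $F_i$ on $C_i$ with $\chi(F_i)=0$. Then $\pi^*\bigoplus F_i^{\oplus m_i}$ is a $g$-invariant point of $M_n^\bb$. After a twist by $p^*\hat E$ it has trivial $\nu$, and it is then fixed by $\iota$.

It follows that $I_k\subset\mu(\hat X[2])$ for all $k\geq0$ of the given parity. Any $\xi\in\hat X[2]$ with $\mu(\xi)\neq\OO_E$ now satisfies \eqref{two}.
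\end{proof}

Comparing the two degenerations of $P$ now determines $\zeta$.

\begin{Prop}\label{zeta}
For all $k\geq0$ with $k\equiv n\pmod 2$, we have $\zeta_k=[q^k](\Theta^+_{\rm odd}+\Theta^-_{\rm odd})$.
\end{Prop}

\begin{proof}
Let $k\geq1$. Deform $(X,\ell_k,t)$ along a curve meeting $T^\circ$, as in the proof of Proposition \ref{refined}, and let $P$ be the nearby fixed locus. We compute
\[
\sum_{\eta\in B[2]}e\big(H^*(P,\LL_\eta)^\Gamma\big)
\]
in two ways.

First apply Proposition \ref{nearby} with $d=2$. For $\eta\in B[2]$ the local system $\kappa_\eta$ is trivial by Lemma \ref{kappa}, and $\varepsilon^{2j-1}=\varepsilon$. By \eqref{theta} and Lemma \ref{iotaside}, the sum is
\[
2e_0\,[q^k]\big(\zeta(q)\,\Theta^-_{\rm ev}\big).
\]

Next apply Proposition \ref{refined}. By \eqref{K}, only $\eta=0$ and $\eta=w$ contribute. The group $\Gamma$ consists of the characters of $X[2]$ that are trivial on $B[2]$. By \eqref{K} again, its image in the character group of $K(\ell_k)[2]$ has order two. Hence $\dim\mathcal R^\Gamma=2$, and the sum is
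\[
2e_0\,[q^k]\Big(\big(\Theta^+_{\rm odd}+\Theta^-_{\rm odd}\big)\,\Theta^-_{\rm ev}\Big).
\]
If $n$ is even, the two expressions also agree for $k=0$, by Lemma \ref{gside}. Since $\Theta^-_{\rm ev}$ is an invertible power series in $q^2$, we may cancel it.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{prym}]
All sheaves in $M(\ell)$ are stable, so $P$ is the fixed locus of an antisymplectic involution on a smooth projective variety of dimension $4n+2$. The formula is the case $\eta=0$ of Proposition \ref{refined}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{nuer} and Lemma \ref{reduce}, the moduli space is smooth and projective, and we may compute its Hodge polynomial for $\vv=\vv_n$ in any chamber. In a large volume chamber, the semistable objects of class $\vv_n$ are the twisted semistable sheaves; see \cite{LQ14} and \cite[Theorem 6.4]{Nue25}. Take the twist to be a small positive multiple of $B_0$, and call the resulting moduli space $M_S$.

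A sheaf on $S$ is twisted semistable if and only if its pullback is, by uniqueness of the Harder--Narasimhan filtration. A simple $g$-invariant sheaf on $X$ descends to $S$, uniquely up to $-\otimes K_S$. Thus $\pi^*$ identifies $M_+(\ell_n)^g$ with the quotient of $M_S$ by this free involution. The involution acts trivially on cohomology, since $K_S$ lies in the connected group $\Pic^0(S)$.

Let $M_S(c)$ be the open and closed subset with first Chern class $c$. The kernel of $\pi^*$ on $\Pic(S)$ is $\{\OO_S,K_S\}$, and $\pi^*\Pic^0(S)=p^*\hat E$. Hence $M_S(c)$ is exactly the preimage of $M_+(\ell_n)^{g,\bb}$. Adding $N\oplus g^*N$ does not affect the condition $\bb$. Proposition \ref{deck}, together with \eqref{theta}, \eqref{sum} and Lemma \ref{gside}, therefore gives
\[
e(M_S(c))=e_0\,[q^n]\big(\zeta(q)\,\Theta^+_{\rm ev}\big).
\]
Substituting Proposition \ref{zeta} and adding over the two classes $c$ proves the formula.

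For the last assertion, let $\varepsilon_S$ be the sign local system of $X\to S$. The groups $H^*(S)$ and $H^*(S,\varepsilon_S)$ have the same Hodge numbers as $H^*(J)$ and $H^*(J,\varepsilon)$. The canonical double cover of $S^{[n]}$ is defined by the local system $\varepsilon_S^{[n]}$ induced from $\varepsilon_S$. The decomposition for the Hilbert--Chow morphism \cite{GS93,NW09} gives, for $i=0,1$,
\[
H^*\big(S^{[n]},(\varepsilon_S^{[n]})^i\big)=\bigoplus_{|\lambda|=n}\bigotimes_j\Sym^{\lambda_j}\big(H^*(S,\varepsilon_S^{ij})\langle j-1\rangle\big).
\]
By \eqref{theta}, the Hodge polynomials of these two groups are $[q^n](\Theta^+_{\rm odd}\Theta^+_{\rm ev})$ and $[q^n](\Theta^-_{\rm odd}\Theta^+_{\rm ev})$. Finally, $e(\Pic^\tau(S))=2e_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $r$ is odd, Lemma \ref{reduce} takes $\vv$ to $(1,0,-n)$, whose Gieseker moduli space is $\Pic^\tau(S)\times S^{[n]}$. If $r$ is even, then $a$ is odd because $n=ab-rs$ is odd, and Theorem \ref{main} applies.
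\end{proof}

\begin{Rem}
For $r>0$ and a generic polarization, the formula of Theorem \ref{main} holds on every surface of Type 2 on which no stable sheaf of class $\vv$ satisfies $F\cong F\otimes K_S$. Indeed, $\Num(S)$ is constant in families, so the polarization extends and stays generic. The relative Gieseker moduli space is then smooth and projective near such a surface, and there are nearby surfaces with $A$ and $B$ not isogenous.
\end{Rem}

\end{document}
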